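\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Wr}{W^{\mathrm{reg}}}
\newcommand{\Wt}{W^{\mathrm{tame}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Factorization of Harmonic Maps without Conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a harmonic map from a Riemann surface to a real analytic Riemannian manifold, with image not contained in a geodesic. We prove that $f=f_0\circ\pi$, where $f_0$ is a generically injective map of another surface and $\pi\circ h=\pi$ for every locally defined continuous map $h$ with $f\circ h=f$. Sagman proved a factorization theorem for conformal $h$ and asked whether conformality can be dropped. We show that for smooth metrics it cannot, even arbitrarily close to a hyperbolic metric.

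As an application, an incompressible harmonic map to a complete analytic manifold of non-positive curvature is somewhere injective whenever its surface subgroup is maximal.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Sigma$ is a connected Riemann surface, compact or not, with a conformal metric $\mu$, and $(M,\nu)$ is a Riemannian manifold of dimension $n\geq2$. Neither has boundary. A map $f:\Sigma\to M$ is harmonic when its tension field $\tau(f)=\tr_\mu\nabla df$ vanishes. As in \cite{Sa1}, we call a harmonic map admissible when no geodesic contains its image. A point is regular if $df$ has rank $2$ there, and is a branch point if $df=0$. By a \emph{local symmetry} of $f$ we mean a continuous map $h:\Omega\to\Sigma$, defined on an open subset of $\Sigma$, with $f\circ h=f$.

Sagman \cite[Theorem 1.1]{Sa1} proved that a conformal local symmetry of an admissible harmonic map comes from a global factorization through another surface. In \cite[Section 1.3]{Sa1} he raised the conjecture that some form of this statement survives without conformality. We show that it does when $\nu$ is real analytic, and that it fails when $\nu$ is only smooth.

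\begin{thm}\label{main}
Let $(M,\nu)$ be real analytic and let $f:\Sigma\to M$ be an admissible harmonic map. There exist a connected real analytic surface $\Sigma_0$, possibly with isolated cone points, and real analytic maps $\pi:\Sigma\to\Sigma_0$ and $f_0:\Sigma_0\to M$ such that $f=f_0\circ\pi$ and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\pi\circ h=\pi$ for every local symmetry $h$ of $f$.
\item Outside a set of Hausdorff dimension at most $1$, every point of $M$ has at most one preimage under $f_0$.
\item $f_0$ is an immersion on a dense open set $\Sigma_0^*$ that contains the images of all regular points of $f$, and $\pi:\pi^{-1}(\Sigma_0^*)\to(\Sigma_0^*,f_0^*\nu)$ is harmonic.
\item Every cone point lies in $\pi(\Sigma)$, and its preimages are branch points of $f$.
\end{enumerate}
\end{thm}

A cone point of order $l\geq 2$ has a chart modelled on the quotient of $\RR^2$ by a rotation of order $l$, and maps are called analytic there if they lift to analytic maps in this chart. In particular $\Sigma_0$ is a Hausdorff topological surface. It need not be orientable, and $\pi$ need not be onto. One cannot ask for $\pi$ to be holomorphic, as the totally geodesic example in \cite[Section 1.3]{Sa1} shows. We do not assert that $f_0$ is harmonic for a conformal structure on $\Sigma_0$. Property (iii) takes the place of these two conclusions.

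Analyticity cannot be weakened to smoothness, even if one asks only for a topological factorization.

\begin{thm}\label{smooth}
There exist a closed hyperbolic $3$-manifold $(M,\nu_0)$, a closed Riemann surface $\Sigma$, and a smooth fixed point free involution $h$ of $\Sigma$ with the following property. Every $C^\infty$ neighbourhood of $\nu_0$ contains a metric $\nu$ admitting a harmonic immersion $f:\Sigma\to(M,\nu)$ such that
\begin{enumerate}[label=(\roman*)]
\item $f\circ h=f$ on a non-empty open set, and
\item whenever $f=f_0\circ\pi$ is a factorization by continuous maps through a Hausdorff surface, with or without boundary, $\pi$ is injective.
\end{enumerate}
\end{thm}

The conjecture was motivated by somewhere injective maps, those having a regular point $p$ with $f^{-1}(f(p))=\{p\}$. Building on unpublished work of Markovi\'c, Sagman \cite[Theorem A]{Sa2} showed that under uniqueness and non-degeneracy assumptions this property holds for generic pairs $(\mu,\nu)$. He asked whether more can be said for incompressible maps \cite[Question F]{Sa2}. Theorem \ref{main} gives a result for every conformal structure and every complete analytic metric of non-positive curvature.

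\begin{thm}\label{incomp}
Let $\Sigma$ be closed of genus at least $2$, let $(M,\nu)$ be complete and real analytic with non-positive sectional curvature, and let $f:\Sigma\to M$ be harmonic and injective on $\pi_1$. Then $\Sigma_0$ is closed and has no cone points, $\pi$ is homotopic to a covering of some finite degree $d$, and $\mathcal H^2$-almost every point of $f(\Sigma)$ has exactly $d$ preimages.

If $f_*\pi_1(\Sigma)$ is not properly contained in a closed surface subgroup of $\pi_1(M)$, orientable or not, then $f^{-1}(f(p))=\{p\}$ for an open dense set of regular points $p$.
\end{thm}

The last statement applies, for instance, to every harmonic homotopy equivalence from $\Sigma$ to a quasi-Fuchsian $3$-manifold, or to any other locally symmetric manifold of non-compact type.

\subsection{Conformal symmetries}
Factorization theorems of this kind begin with the theory of branched immersions of Gulliver-Osserman-Royden \cite{GOR}. They identify points at which the map parametrizes the same piece of surface, and prove that the quotient is again a surface. Their theory covers minimal maps, whose local symmetries are automatically conformal at regular points. Jost and Yau \cite{JY} obtained a version for harmonic maps to K\"ahler manifolds. For maps between surfaces, Duren-Hengartner \cite{DH} and Wan \cite{Wa} gave criteria for a harmonic map to be a holomorphic map followed by a univalent one.

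The closest result to ours is \cite[Theorem 1.1]{Sa1}. It allows any $C^2$ metric $\nu$ and assumes that $h$ is a holomorphic or anti-holomorphic diffeomorphism. The conclusion is that $\Sigma_0$ is a Riemann or Klein surface, $\pi$ is holomorphic or dianalytic, and $f_0$ is harmonic. We do not use this theorem, although we follow \cite{GOR} and \cite{Sa1} in building $\Sigma_0$ from an equivalence relation. As a by-product we weaken its hypothesis for smooth $\nu$: it is enough that $dh$ be conformal at a single regular point where the second fundamental form is non-zero (Proposition \ref{onepoint}).

\subsection{Non-conformal vs.\ conformal symmetries}
A surface can have harmonic parametrizations that are not conformally related. This happens for totally geodesic surfaces and for the half helicoid \cite[Section 2]{AL}. In Euclidean $3$-space the phenomenon belongs to Lie's theory of double translation surfaces, for which see \cite{ACSS}. Example \ref{analyticex} gives a closed analytic harmonic surface that has a non-conformal symmetry and is not totally geodesic. Such symmetries need not preserve the Hopf differential, which is the main tool of \cite{Sa1}.

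The chief difficulty is that a harmonic map can collapse a curve to a point, as does the map $(x,y)\mapsto(x,xy)$ singled out in \cite[Section 1.3]{Sa1}. For general analytic maps, collapsed curves make Theorem \ref{main} false.

\begin{ex}\label{cone}
The map $f(z)=(1-|z|^2)(z^2,|z|^2)$ sends $\CC$ into the double cone $\{|Z|=|T|\}\subset\CC\times\RR$. It is a local diffeomorphism onto the part where $0<|T|<1/4$. A factorization satisfying (i) would give a continuous injection of this part into $\Sigma_0$. A neighbourhood of $z=0$ covers the tip of the upper nappe, so along that nappe the injection tends to $\pi(0)$ at the vertex. Hence $\pi$ is constant on the unit circle. The two sides of this circle cover the tips of both nappes. Thus a neighbourhood of the vertex in the double cone injects continuously into a surface, contrary to invariance of domain.
\end{ex}

We show that harmonicity excludes this behaviour. After complexifying, we prove that if a point is related to every point of a collapsed curve, then a neighbourhood of it is mapped into a smooth surface (Proposition \ref{key}). This is our substitute for the unique continuation property of \cite{GOR}. The proof reads the harmonic map equation as an equation for the conformal structure. In asymptotic coordinates one of its components is a linear ordinary differential equation that stays regular across the collapsed curve, so the conformal structure has no monodromy there. We then glue a space of germs of smooth surfaces to a quotient by a discrete equivalence relation, and take real points.

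\subsection{Future directions}
We do not know whether cone points actually occur. Nor do we know whether the last statement of Theorem \ref{incomp} holds for smooth metrics, since the surface subgroup in Theorem \ref{smooth} is not maximal.

\section{Harmonic Maps and their Complexifications}
We first record how a harmonic map constrains the conformal structure of its domain. We then pass to the complex domain and study singular points.

\subsection{Harmonic maps}
Near a regular point, the second fundamental form of $f$ is the symmetric form
$$\II(X,X')=\nabla_X\big(df(X')\big)\mod df(T\Sigma).$$
It does not involve $\mu$, and harmonicity implies $\tr_\mu\II=0$. If $\mu$ is conformal to $t^{-1}du^2+dv^2$ in some coordinates $(u,v)$, the full equation is $\nabla_u(t^{1/2}f_u)+\nabla_v(t^{-1/2}f_v)=0$, that is,
\begin{equation}\label{ric}
t\,\nabla_uf_u+\nabla_vf_v+\frac{t_u}{2}f_u-\frac{t_v}{2t}f_v=0.
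\end{equation}
The next proposition is not needed later, but it shows how \eqref{ric} will be used.

\begin{prop}\label{onepoint}
Let $\nu$ be smooth, $f$ harmonic, and $h:\Omega_1\to\Omega_2$ a diffeomorphism with $f\circ h=f$. Let $p\in\Omega_1$ be regular. Suppose either that the values of $\II_p$ span a plane, or that $\II_p\neq0$ and $dh_p$ is conformal. Then $h$ is conformal near $p$.
\end{prop}
\begin{proof}
Near $p$ the map $h$ is smooth and $f$ is harmonic for both $\mu$ and $h^*\mu$. For each normal field $\eta$, the form $\langle\II,\eta\rangle$ is therefore trace-free for both metrics. Two independent trace-free forms determine the conformal class, which settles the first case.

In the second case choose $\eta$ with $\langle\II,\eta\rangle\neq0$ at $p$. This form is indefinite, so it is a multiple of $du\,dv$ in suitable coordinates. Both metrics are then diagonal, say conformal to $t_i^{-1}du^2+dv^2$ for $i=1,2$. The tangential part of \eqref{ric} shows that both $t_i$ solve
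$$t_u=-2t\,\Gamma_{11}^1-2\Gamma_{22}^1,\qquad t_v=2t^2\,\Gamma_{11}^2+2t\,\Gamma_{22}^2,$$
where the Christoffel symbols are those of $f^*\nu$. Since $t_1(p)=t_2(p)$, uniqueness for ordinary differential equations gives $t_1=t_2$ near $p$.
\end{proof}

\subsection{Analytic continuation}
From now until the end of Section \ref{real}, $\nu$ is analytic and $f$ is an admissible harmonic map. Then $f$ is analytic \cite{Mo} and has rank $2$ on a dense open set \cite[Theorem 3]{Sam}.

Let $N$ be a complexification of $M$ \cite{WB}, with an anti-holomorphic involution $\iota$ whose fixed set is $M$. After shrinking $N$, the Levi-Civita connection extends to a holomorphic torsion-free connection. Identify $\Sigma$ with the diagonal of $\Sigma\times\overline\Sigma$, and write $\iota$ also for the exchange of factors. The map $f$ extends to a holomorphic map $F:W\to N$ on a connected $\iota$-invariant neighbourhood $W$ of the diagonal, with $F\circ\iota=\iota\circ F$. The set $\Wr$ where $F$ has rank $2$ is the complement of a proper analytic subset, so it is dense and connected.

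The letters $(z,w)$ always denote product coordinates on $W$, and $\mathsf c$ is the conformal class of $dz\,dw$. By the identity theorem,
\begin{equation}\label{wave}
\nabla_wF_z=F_{zw}+\Gamma(F)(F_z,F_w)=0,
\end{equation}
where $\Gamma$ now denotes the Christoffel symbols of $N$. This way of turning an elliptic equation into a hyperbolic one goes back to Lewy \cite{Le}. Equation \eqref{wave} says that $F$ is harmonic for $\mathsf c$. The definition of $\II$ and formula \eqref{ric} apply without change to holomorphic maps and holomorphic metrics.

We use two classical uniqueness statements. A germ of a solution of \eqref{wave} at the origin is determined by its values on the two axes. It is also determined by its values and first derivatives on $\{z=w\}$. In both cases the equation gives the remaining Taylor coefficients recursively.

\begin{lem}\label{lines}
$F$ is not constant on any coordinate curve. The zero sets of $F_z$ and $F_w$ are locally finite unions of coordinate curves, and the lines $\CC F_z$ and $\CC F_w$ extend to holomorphic line subbundles $L$ and $L'$ of $F^*TN$.
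\end{lem}
\begin{proof}
Centre the coordinates at any point. Equation \eqref{wave} is a linear differential equation for $F_z$ in the variable $w$, so $F_z(z,w)=A(z,w)F_z(z,0)$ with $A$ holomorphic and invertible. Since $\Wr$ is dense, $F_z(\cdot,0)$ is not identically zero. Hence $F_z$ is locally a power of $z$ times a nowhere vanishing section. The same argument applies to $F_w$.
\end{proof}

The following lemma divides out the conformal symmetries at a point.

\begin{lem}\label{reduce}
For every $q\in W$ there are holomorphic germs $\theta:(W,q)\to(\CC^2,0)$ and $G:(\CC^2,0)\to N$ such that $F=G\circ\theta$ and the following holds. Let $H_1,H_2$ be holomorphic maps from a bidisk with coordinates $(s,v)$ to $W$, which send $\{s=0\}$ to $q$ and are locally biholomorphic elsewhere. If $F\circ H_1=F\circ H_2$, and $H_1^*\mathsf c=H_2^*\mathsf c$ for $s\neq0$, then $\theta\circ H_1=\theta\circ H_2$ near the origin.
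\end{lem}
\begin{proof}
Centre $(z,w)$ at $q$. The images of the two axes are irreducible germs of curves. Let $a$ and $b$ be injective parametrizations of them, given by normalization, and take $a=b$ if the two germs coincide. After reparametrizing $z$ and $w$ we have $F(z,0)=a(z^m)$ and $F(0,w)=b(w^{m'})$. By uniqueness, $F$ is unchanged when $z$ is multiplied by an $m$-th root of unity or $w$ by an $m'$-th root of unity. Thus $F=G_0(x,y)$ with $x=z^m$ and $y=w^{m'}$. The germ $G_0$ solves \eqref{wave}, with $G_0(x,0)=a(x)$ and $G_0(0,y)=b(y)$.

If $a\neq b$, put $\theta=(x,y)$ and $G=G_0$. If $a=b$, uniqueness shows that $G_0$ is symmetric. We then put $\theta=(x+y,xy)$ and let $G$ be the germ with $G(x+y,xy)=G_0(x,y)$.

Shrink the bidisk and write $x_i=x\circ H_i$, $y_i=y\circ H_i$. The forms $dx_1\,dy_1$ and $dx_2\,dy_2$ are proportional. Hence one of the alternatives
$$dx_1\wedge dx_2=dy_1\wedge dy_2=0,\qquad dx_1\wedge dy_2=dy_1\wedge dx_2=0$$
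holds on an open set, and so everywhere. Near a general point of $\{s=0\}$ we can write $x_1=\zeta_1^{j_1}$ and $y_1=\zeta_2^{j_2}$, where the functions $\zeta_i/s$ are holomorphic and non-vanishing.

In the first case $x_2=\varphi(\zeta_1)$ and $y_2=\psi(\zeta_2)$ for holomorphic germs $\varphi,\psi$ vanishing at $0$, and
$$G_0(\zeta_1^{j_1},\zeta_2^{j_2})=G_0\big(\varphi(\zeta_1),\psi(\zeta_2)\big).$$
The map $(\zeta_1,\zeta_2)$ has generic rank $2$, so this is an identity in two independent variables. Setting each variable to zero in turn, and using the injectivity of $a$ and $b$, gives $(x_2,y_2)=(x_1,y_1)$.

In the second case $y_2=\varphi(\zeta_1)$ and $x_2=\psi(\zeta_2)$. The same argument gives $a(\zeta_1^{j_1})=b(\varphi(\zeta_1))$ and $b(\zeta_2^{j_2})=a(\psi(\zeta_2))$. The two curve germs coincide, so $a=b$ and $(x_2,y_2)=(y_1,x_1)$. In both cases $\theta\circ H_1=\theta\circ H_2$ on an open set, and hence on the shrunken bidisk.
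\end{proof}

\subsection{Singular points}
\begin{defn}
A point $p\in W$ is \emph{tame} if $F$ maps a neighbourhood of $p$ into a two-dimensional complex submanifold of $N$. The germ of this submanifold at $F(p)$ is denoted $S_p$, and the open set of tame points is denoted $\Wt$.
\end{defn}
The germ $S_p$ is unique because $\Wr$ is dense. Regular points are tame. Tame singular points are analogous to the false branch points of \cite{GOR}.

\begin{lem}\label{tame}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $S$ be a closed two-dimensional complex submanifold of an open set $O\subset N$, and let $U$ be a component of $F^{-1}(O)$. If $F$ maps a non-empty open subset of $U$ into $S$, then $F(U)\subset S$.
\item If $\II$ vanishes on a non-empty open subset of $\Wr$, then every point of $W$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is the identity theorem. In (ii), $\II$ vanishes on all of $\Wr$ by connectedness. Given $p\in W$, choose a neighbourhood $O$ of $F(p)$ on which $\exp_x^{-1}$ is a holomorphic chart for every $x\in O$. Take a regular point $q$ in the component of $F^{-1}(O)$ that contains $p$. The germ $S_q$ is totally geodesic, so it lies in a plane in the chart $\exp_{F(q)}^{-1}$. Now apply (i).
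\end{proof}

\begin{lem}\label{collapse}
Let $(u,v)$ be holomorphic coordinates on a bidisk in $W$, and suppose that $F$ is constant on $E=\{u=0\}$. Consider the holomorphic sections
$$e_1=F_u,\qquad e_2=F_v/u$$
of $F^*TN$. At all points of $E$ outside a discrete set, $e_1$ and $e_2$ are independent and $L=L'=\CC e_1$.
\end{lem}
\begin{proof}
Let $P=F(E)$ and $\xi(v)=F_u(0,v)\in T_PN$. On $E$ we have $e_1=\xi$ and $e_2=\xi'$. By Lemma \ref{lines}, away from a discrete set $E$ is transverse to the coordinate curves and $F_z,F_w$ are non-zero. Since the image of $dF$ along $E$ is $\CC\xi$, we get $L=L'=\CC\xi$ there.

Suppose that $\xi\wedge\xi'$ vanishes identically, so that $\xi$ takes values in a fixed line $\CC\xi_0$. Near a general point, choose product coordinates with $E=\{z=w\}$ and write $F_z=-F_w=\ell'(z)\xi_0$ on $E$. The map $\exp_P\big((\ell(z)-\ell(w))\xi_0\big)$ solves \eqref{wave} and has the same values and first derivatives on $E$ as $F$. It therefore equals $F$. This is impossible, since it has rank at most $1$.
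\end{proof}

\section{Complex Factorization}
In this section we factor $F$ through a normal complex surface.

\subsection{The relation}
\begin{defn}
Let $R^\circ$ be the set of pairs $(p,q)\in\Wr\times\Wr$ with $F(p)=F(q)$ and $S_p=S_q$. Let $R$ be its closure in $W\times W$, and put $R_q=\{p:(p,q)\in R\}$.
\end{defn}

\begin{lem}\label{relation}
$R$ is an analytic set of pure dimension $2$. Its intersection with $\Wr\times\Wr$ is $R^\circ$, which is locally the graph of a biholomorphism. If $(p,q)\in R$ and one of the two points is tame, then so is the other, and $S_p=S_q$.
\end{lem}
\begin{proof}
Let $X=\{(p,q):F(p)=F(q)\}$. Near a pair of regular points, $X$ is isomorphic to $S_p\cap S_q$. It has dimension $2$ there exactly when $S_p=S_q$, and it is then the graph of a biholomorphism. The complement of $\Wr\times\Wr$ is analytic, so $R$ is the union of the two-dimensional irreducible components of $X$ that meet $\Wr\times\Wr$.

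Suppose that $p$ is tame and that $(p_j,q_j)\in R^\circ$ converges to $(p,q)$. For large $j$, a neighbourhood of $q_j$ is mapped into a fixed representative of $S_p$. Lemma \ref{tame}(i) gives the last assertion.
\end{proof}

\subsection{Ramification along collapsed curves}
The next proposition is the step that fails for Example \ref{cone}.

\begin{prop}\label{key}
If $R_q$ is not discrete, then $q$ is tame.
\end{prop}
\begin{proof}
By Lemma \ref{tame}(ii) we may assume that $\II\neq0$ on a dense subset of $\Wr$. The set $R_q$ is analytic and $F$ is constant on it, so it contains a smooth piece of a curve $E$ on which $F$ takes the value $P=F(q)$. Choose coordinates $(u,v)$ with $E=\{u=0\}$, and define $e_1,e_2$ and $\xi$ as in Lemma \ref{collapse} and its proof.

\smallskip
\emph{Step 1: a parametrization of $R$.} The normalization of $R$ has isolated singularities, and it contains a curve lying over $E\times\{q\}$. Pull back $u$ and $v$ by the first projection. At a general point of this curve, $v$ is a coordinate along the curve and $u$ is the $k$-th power of a defining function $s$, for some $k\geq1$. After translating $v$, we obtain a bidisk $B$ with coordinates $(s,v)$ on which the two projections are
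$$\rho(s,v)=(s^k,v)\quad\text{and}\quad H:B\to W,\qquad\text{with}\quad H(0,v)=q,\quad F\circ H=F\circ\rho.$$
Let $\sigma(s,v)=(\omega s,v)$, where $\omega$ is a primitive $k$-th root of unity. We shrink $B$ whenever necessary.

By Lemma \ref{collapse}, the line $\CC\xi(v)\subset T_PN$ is not constant. We may therefore choose the centre of $B$ so that $\CC\xi(0)$ differs from the two fixed lines $L_q$ and $L'_q$. We may also assume that $e_1,e_2$ are independent on $\rho(B)$. They span a holomorphic subbundle $\cT\subset F^*TN$ over $\rho(B)$, equal to the image of $dF$ where $u\neq0$.

On $B^*=\{s\neq0\}$ the map $F\circ\rho=F\circ H$ is an immersion. Hence $H$ is locally biholomorphic on $B^*$, and this immersion is harmonic for both $\rho^*\mathsf c$ and $H^*\mathsf c$.

\smallskip
\emph{Step 2: asymptotic coordinates.} The four line bundles $\rho^*L$, $\rho^*L'$, $H^*L$, $H^*L'$ lie in $\rho^*\cT$ over $B^*$, and by continuity over $B$. Consider symmetric bilinear forms $Q$ on $\rho^*\cT$ such that
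\begin{equation}\label{Q}
Q(\rho^*L,\rho^*L')=0,\qquad Q(H^*L,H^*L')=0.
\end{equation}
On $\{s=0\}$ these conditions read $Q(e_1,e_1)=0$ and $Q(L_q,L'_q)=0$. They are independent, because $\CC e_1$ differs from $L_q$ and $L_q'$. For the same reason, the square of a non-zero linear form cannot satisfy both. Thus \eqref{Q} has a unique solution on $B$ with $Q(e_1,e_2)=1$, and this solution is holomorphic and non-degenerate.

Where $u\neq0$, regard $\II$ as a form on $\cT$. By the two harmonic map equations, each scalar component of $\rho^*\II$ satisfies \eqref{Q} on $B^*$, and so is a multiple of $Q$. The form $\rho^*\II$ is $\sigma$-invariant and is non-zero on a dense set. Therefore $Q$ is $\sigma$-invariant, and descends to a holomorphic form on $\cT$.

Since $Q(e_1,e_1)=0$ on $E$, the two null lines of $Q$ are spanned by sections
$$e_1+u\alpha e_2=dF(\partial_u+\alpha\partial_v),\qquad e_2+\beta e_1=u^{-1}dF(\partial_v+u\beta\,\partial_u),$$
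with $\alpha,\beta$ holomorphic. The two vector fields on the right are independent near the origin, and the second is tangent to $E$. Using their first integrals, we change the coordinates $(u,v)$ so that these fields are multiples of $\partial_u$ and $\partial_v$, and still $E=\{u=0\}$. The new $e_1,e_2$ are non-vanishing multiples of the two sections above, so they again form a frame of $\cT$. We replace $s$ by a $k$-th root of the new $u$. The formulas for $\rho$ and $\sigma$ are unchanged.

\smallskip
\emph{Step 3: $H^*\mathsf c$ is $\sigma$-invariant.} We now have $\II(\partial_u,\partial_u)=\II(\partial_v,\partial_v)=0$. The holomorphic sections $\nabla_uF_u$ and $\nabla_vF_v$ thus lie in $\cT$, by continuity also along $E$. Their $e_1$-coefficients $a_1(u,v)$ and $a_2(u,v)$ are holomorphic on all of $\rho(B)$.

On $B^*$ the functions $(u,v)$ are local coordinates, and $Q$ corresponds to a non-zero multiple of $du\,dv$. By \eqref{Q} this form is trace-free for $H^*\mathsf c$. Hence $H^*\mathsf c$ is represented by $t^{-1}du^2+dv^2$, for a unique non-vanishing holomorphic function $t$ on $B^*$. The $e_1$-component of \eqref{ric} is
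$$t_u=-2a_1t-2a_2.$$
For fixed $v$ this is a linear equation whose coefficients are holomorphic on the whole $u$-disk. Every local solution extends holomorphically to that disk. So $t(\cdot,v)$ agrees near one point, and hence everywhere, with a function of $u=s^k$. This proves that $t\circ\sigma=t$, that is, $(H\circ\sigma)^*\mathsf c=H^*\mathsf c$.

\smallskip
\emph{Step 4: conclusion.} Write $F=G\circ\theta$ near $q$ as in Lemma \ref{reduce}. That lemma, applied to $H$ and $H\circ\sigma$, shows that $\theta\circ H$ is $\sigma$-invariant. Thus $\theta\circ H=K\circ\rho$ for a holomorphic map $K(u,v)$ with $K(0,v)=0$, and $F=G\circ K$ on $\rho(B)$. Differentiating in $u$ gives
$$\xi(v)=dG|_{0}\big(K_u(0,v)\big).$$
The image of $dG|_0$ therefore contains the independent vectors $\xi(0)$ and $\xi'(0)$. So $G$ is the germ of an embedding, and $F$ maps a neighbourhood of $q$ into its image.
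\end{proof}

\subsection{The discrete part of the relation}
Let $C$ be the union of all irreducible analytic curves in $W$ on which $F$ is constant and whose points are all tame. Each is an irreducible component of $W\setminus\Wr$, so $C$ is closed. Set
$$V=W\setminus C,\qquad R_V=R\cap(V\times V).$$
Then $W=V\cup\Wt$ and $\Wr\subset V\cap\Wt$.

\begin{lem}\label{equiv}
$R_V$ is an equivalence relation with discrete classes, and both projections $R_V\to V$ are open.
\end{lem}
\begin{proof}
If $R_q$ has a one-dimensional component, then $q$ is tame by Proposition \ref{key}. All points of that component are then tame by Lemma \ref{relation}, so the component lies in $C$. Thus the projections $R_V\to V$ have discrete fibres. They are open because $R_V$ has pure dimension $2$.

Reflexivity and symmetry are clear. Let $(p,q)$ and $(q,r)$ lie in $R_V$, with open neighbourhoods $A$ and $A'$ in $R_V$. The second projection of $A\cap R^\circ$ and the first projection of $A'\cap R^\circ$ are open sets that are dense near $q$, so they meet. Since $R^\circ$ is transitive, $(p,r)$ is a limit of points of $R^\circ$.
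\end{proof}

The next lemma belongs to the general theory of open analytic equivalence relations (see \cite{Ka}). We include a proof of the case we need.

\begin{lem}\label{quotient}
The space $Y_1=V/R_V$ is Hausdorff and the projection $V\to Y_1$ is open. Moreover $Y_1$ is a normal complex surface, on which a local function is holomorphic exactly when its pullback to $V$ is.
\end{lem}
\begin{proof}
The projection is open by Lemma \ref{equiv}. Since $R_V$ is closed, $Y_1$ is Hausdorff.

Fix $p\in V$ and a relatively compact coordinate ball $D\subset V$ about $p$ with $[p]\cap\overline D=\{p\}$. Let $U$ be the component containing $p$ of the open set $\{x\in D:[x]\cap\partial D=\emptyset\}$. The first projection $R\cap(U\times D)\to U$ is proper, open and finite-to-one, so it is a branched covering of some degree $d$. Every connected component of its domain maps onto $U$, and so contains $(p,p)$. The domain is therefore connected, and it follows that it lies in $U\times U$.

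Sending $x$ to its fibre, counted with multiplicity, defines a holomorphic map $c:U\to\Sym^d(U)$ such that $c(x)$ has support $[x]\cap U$. We have $c(x)=c(x')$ for related points whose class meets $U$ in $d$ distinct points. Such pairs are dense in $R\cap(U\times U)$, so the fibres of $c$ are exactly the classes in $U$. The map $c$ is proper because $x$ belongs to the support of $c(x)$. By the proper mapping theorem, $c(U)$ is an irreducible analytic surface. The lift of $c$ to its normalization is finite and surjective. It has the same fibres as $c$, again by density. This identifies the image of $U$ in $Y_1$ with a normal surface.

By the Riemann extension theorem, a continuous function on a normal surface is holomorphic as soon as its pullback under a branched covering is. Apply this to the map from $U$ to its image, and locally to the projections of $R_V$. It follows that the holomorphic functions in our chart are those with holomorphic pullback to $V$. In particular the charts are compatible.
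\end{proof}

\subsection{Constructing the complex surface}
Consider the set of all germs of two-dimensional complex submanifolds of $N$. Declare that the germs of one submanifold at its various points form a chart. This gives a complex manifold that is immersed in $N$ by the base point map, and is Hausdorff by the identity theorem. The map $p\mapsto S_p$ is holomorphic on the connected set $\Wt$. Let $\cS$ be the component that contains its image. It is second countable, since it is connected and inherits a Riemannian metric from $N$.

\begin{prop}\label{complex}
There exist a Hausdorff, second countable, normal complex surface $Y$ containing $\cS$ as an open set, and holomorphic maps $\Pi:W\to Y$ and $F_0:Y\to N$ with $F=F_0\circ\Pi$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Pi(p)=S_p$ for tame $p$, and $F_0$ is the base point map on $\cS$.
\item $Y\setminus\cS=\Pi(W\setminus\Wt)$, and near each point of $W\setminus\Wt$ the map $\Pi$ is a finite branched covering onto an open set.
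\item $Y$ has an anti-holomorphic involution $\iota$ for which $\Pi$ and $F_0$ are equivariant.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{relation}, $V\cap\Wt$ is a union of classes. Let $Y_1'\subset Y_1$ be its image. By the same lemma, $p\mapsto S_p$ descends to a holomorphic map $j:Y_1'\to\cS$.

We claim that $j$ is an open embedding. If an irreducible curve on which $F$ is constant has one tame point, then all its points are tame by Lemma \ref{tame}(i), and the curve lies in $C$. Hence each point of $V\cap\Wt$ is isolated in its fibre under $F$, and $p\mapsto S_p$ is open on $V\cap\Wt$. Suppose that $S_p=S_q$ for two points of this set. The regular parts of any two neighbourhoods of $p$ and $q$ have images in $\cS$ that are open and dense near $S_p$. These images meet, so $(p,q)\in R$. Thus $j$ is a holomorphic homeomorphism onto an open subset of a manifold, and the claim follows.

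Let $Y$ be obtained by gluing $Y_1$ to $\cS$ along $j$. To see that it is Hausdorff, we check that the graph of $j$ is closed in $Y_1\times\cS$. Suppose that $y_i\to[p]$ and $j(y_i)\to S$. Since $V\to Y_1$ is open, we can write $y_i=[p_i]$ with $p_i\to p$. For large $i$, a neighbourhood of $p_i$ is mapped into a fixed representative of $S$. By Lemma \ref{tame}(i), $p$ is tame and $S_p=S$, as required.

Define $\Pi(p)=[p]$ on $V$ and $\Pi(p)=S_p$ on $\Wt$. The map $F$ descends to $Y_1$ by Lemma \ref{quotient}, and agrees there with the base point map on the overlap. This defines $F_0$, and (i) and (ii) hold by construction. Finally $R$, $C$, $\Wt$ and $\cS$ are preserved by conjugation, which gives (iii).
\end{proof}

\section{Real Surfaces}\label{real}
We obtain $\Sigma_0$ from the fixed set $Y^\iota$, and then prove Theorem \ref{incomp}.

\subsection{Preparations}
Near a smooth point of $Y$ fixed by $\iota$, the set $Y^\iota$ is a totally real analytic surface. The singular points of $Y$ are isolated. By Proposition \ref{complex}(ii), each singular germ is the image of $(\CC^2,0)$ under a finite map. We use the theorem that a normal surface germ with this property is isomorphic to $(\CC^2/\cG,0)$, where $\cG\subset\mathrm{GL}_2(\CC)$ is finite and acts freely on $\CC^2\setminus\{0\}$ (see \cite[Satz 2.8]{Br} and \cite{Pr}).

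\begin{lem}\label{planes}
Let $y\in Y^\iota$ be a singular point of $Y$. The isomorphism $(Y,y)\cong(\CC^2/\cG,0)$ can be chosen so that $Y^\iota\setminus\{y\}$ lifts to a finite disjoint union, possibly empty, of punctured totally real planes through $0$.
\end{lem}
\begin{proof}
A punctured ball in $\CC^2$ is simply connected, so $\iota$ lifts near $0$, and the lifts extend over $0$ by Hartogs' theorem. Together with $\cG$ they form a finite group $\widehat\cG$. The holomorphic change of coordinates $|\widehat\cG|^{-1}\sum_{\gamma\in\widehat\cG}(d\gamma|_0)^{-1}\circ\gamma$ makes every element linear or anti-linear.

A non-zero point lies over $Y^\iota$ exactly when it is fixed by an anti-linear element $\gamma$. In that case $\gamma^2\in\cG$ fixes a non-zero vector. So $\gamma$ is an involution, and its fixed set is a totally real plane. If two such involutions fix the same non-zero vector, their product lies in $\cG$ and is trivial, so they are equal.
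\end{proof}

The stabilizer in $\cG$ of one of these planes acts freely on it away from $0$, and so is a cyclic group of rotations in suitable linear coordinates. Thus, near $y$, the set $Y^\iota$ consists of finitely many disks joined at their centres. Each disk is a quotient of a disk in $\RR^2$ by a possibly trivial rotation group.

\subsection{Proof of the main theorem}
At each singular point of $Y$ in $Y^\iota$, give each of these disks its own centre, and discard the point if there are no disks. The result is a Hausdorff real analytic surface $\widehat Y$ with isolated cone points.

The map $\Pi$ sends $\Sigma$ into $Y^\iota$. Suppose that $p\in\Sigma$ and that $\Pi(p)$ is singular. Since $p$ is isolated in its fibre, $\Pi$ lifts to $\CC^2$ on a punctured ball about $p$ in $W$. The lift extends to a holomorphic germ $\widetilde\Pi:(W,p)\to(\CC^2,0)$. A punctured disk about $p$ in $\Sigma$ is connected, so $\widetilde\Pi$ maps it into a single plane from Lemma \ref{planes}. Hence $\Pi|_\Sigma$ lifts to an analytic map $\pi:\Sigma\to\widehat Y$.

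Let $\Sigma_0$ be the component of $\widehat Y$ that contains $\pi(\Sigma)$, with the cone points outside $\pi(\Sigma)$ removed. Since $F_0(Y^\iota)\subset M$, the map $F_0$ induces an analytic map $f_0:\Sigma_0\to M$, and $f=f_0\circ\pi$. We verify the four properties.

\smallskip
\emph{Property (i).} Let $h:\Omega\to\Sigma$ be a local symmetry. Near a regular point $f$ is injective. So $h$ is injective there, and it is open by invariance of domain. The points $p$ such that both $p$ and $h(p)$ are regular are therefore dense in $\Omega$. At such a point, $f$ parametrizes the same germ of a real analytic surface near $p$ and near $h(p)$. Both $S_p$ and $S_{h(p)}$ are the complexification of this germ, so $\pi(p)=\pi(h(p))$. As $\Sigma_0$ is Hausdorff, this equality extends to $\Omega$.

\smallskip
\emph{Properties (ii) and (iii).} Put $\Sigma_0^*=\Sigma_0\cap\cS$. This open set contains the images of all regular points, and $f_0$ is an immersion on it. On its preimage, $df_0(\tau(\pi))$ is the part of $\tau(f)$ tangent to $f_0$, so $\pi$ is harmonic.

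By Proposition \ref{complex}(ii), $Y\setminus\cS$ is locally contained in the image of $W\setminus\Wr$ under a finite map, and hence in a complex curve. A complex curve contains no open piece of a totally real plane. In charts, therefore, $\Sigma_0\setminus\Sigma_0^*$ lies in a proper real analytic subset. It is nowhere dense, and its image under $f_0$ has Hausdorff dimension at most $1$.

A point of $\Sigma_0^*$ is an $\iota$-invariant germ of a complex surface, and so is determined by its real locus. Thus $f_0$ parametrizes different germs at different points of $\Sigma_0^*$. If $U,U'\subset\Sigma_0^*$ are disjoint disks on which $f_0$ is an embedding, then $f_0(U)\cap f_0(U')$ is locally a proper analytic subset of $f_0(U)$. Countably many products $U\times U'$ cover the complement of the diagonal in $\Sigma_0^*\times\Sigma_0^*$. This proves (ii).

\smallskip
\emph{Property (iv).} If $\pi(p)$ is a cone point, then $F=\widetilde F_0\circ\widetilde\Pi$ near $p$, where $\widetilde F_0$ is the $\cG$-invariant lift of $F_0$. For $\gamma\in\cG\setminus\{1\}$ we have $d\widetilde F_0|_0\circ(\gamma-1)=0$, and $\gamma-1$ is invertible. Hence $d\widetilde F_0|_0=0$, and $p$ is a branch point. This completes the proof of Theorem \ref{main}. \qed

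\subsection{Incompressible maps}
We need two results on closed orientable surfaces of genus at least $2$ with arbitrary smooth metrics. Every diffeomorphism between such surfaces is homotopic to a harmonic diffeomorphism (Jost-Schoen \cite{JS}). Every harmonic diffeomorphism minimizes energy in its homotopy class (Coron-H\'elein \cite{CH}).

\begin{proof}[Proof of Theorem \ref{incomp}]
If $f$ were not admissible, its lift to the universal covers would take values in a geodesic \cite[Theorem 3]{Sam}, and $f_*\pi_1(\Sigma)$ would be cyclic. So Theorem \ref{main} applies, and $\pi_*$ is injective. Let $\Sigma_1\to\Sigma_0$ be the covering of topological surfaces that corresponds to the image of $\pi_*$. The fundamental group of $\Sigma_1$ is not free, so $\Sigma_1$ is closed and the covering has finite degree $d$. The map $\pi$ lifts to a homotopy equivalence $\varpi:\Sigma\to\Sigma_1$, which has degree $\pm1$.

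A cone point of order $l$ in $\Sigma_1$ has finitely many preimages, by Proposition \ref{complex}(ii). Near each of them $\varpi$ factors through $\zeta\mapsto\zeta^l$, so $l$ divides all the local degrees, and hence the degree of $\varpi$. Thus there are no cone points, and $\varpi$ is homotopic to a diffeomorphism. Write $f=f_1\circ\varpi$, where $f_1:\Sigma_1\to M$ is induced by $f_0$. We claim that
\begin{equation}\label{area}
\Area(f)\leq\Area(f_1).
\end{equation}

Normalize the energy as $\cE(\phi)=\int_{U\Sigma}|d\phi(e)|^2\,de$, an integral over the unit tangent bundle. Fix a metric $g$ on $\Sigma_1$. For $\epsilon>0$, let $\phi_\epsilon:\Sigma\to(\Sigma_1,f_1^*\nu+\epsilon g)$ be a harmonic diffeomorphism homotopic to $\varpi$, and put $f^\epsilon=f_1\circ\phi_\epsilon$. Comparing the energies of $\phi_\epsilon$ and $\varpi$ gives
$$\cE(f^\epsilon)\leq\cE(f)+O(\epsilon).$$

We now use the standard convexity argument in non-positive curvature (compare \cite{KS}). The norm of a Jacobi field is convex, so energy is convex along geodesic homotopies, and $f$ minimizes energy in its homotopy class. The midpoint $m$ of a geodesic homotopy from $f$ to $f^\epsilon$ satisfies $2|dm(e)|\leq|df(e)|+|df^\epsilon(e)|$. Therefore
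$$\cE(f)\leq\cE(m)\leq\tfrac12\cE(f)+\tfrac12\cE(f^\epsilon)-\tfrac14\int_{U\Sigma}\big(|df^\epsilon(e)|-|df(e)|\big)^2\,de,$$
and the last integral tends to zero. A quadratic form on a plane is determined by its values in three directions. So, along a sequence $\epsilon\to0$, the forms $(f^\epsilon)^*\nu$ converge almost everywhere to $f^*\nu$. Since $\Area(f^\epsilon)=\Area(f_1)$, Fatou's lemma gives \eqref{area}.

By the area formula,
$$\Area(f)=\int_{\Sigma_1}\#\varpi^{-1}(y)\,dA_{f_1^*\nu}(y).$$
The map $\varpi$ is onto, and the area density is positive almost everywhere. Hence \eqref{area} forces $\#\varpi^{-1}(y)=1$ for almost every $y$. Almost every point of $\Sigma_0$ thus has exactly $d$ preimages under $\pi$. By Theorem \ref{main}(ii), $\mathcal H^2$-almost every point of $f(\Sigma)$ has exactly $d$ preimages under $f$.

Finally, $(f_0)_*$ is injective on a subgroup of finite index in the torsion-free group $\pi_1(\Sigma_0)$, so it is injective. Thus $f_*\pi_1(\Sigma)$ has index $d$ in a closed surface subgroup of $\pi_1(M)$, and the maximality hypothesis gives $d=1$. The regular points $p$ with $f^{-1}(f(p))=\{p\}$ then have full measure. They form an open set because $\Sigma$ is compact.
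\end{proof}

\section{Smooth Metrics}
To prove Theorem \ref{smooth}, we start from a double cover of a totally geodesic surface and push one sheet off the other over a disk. The two sheets carry different conformal structures. As a result, their harmonic map equations impose independent conditions on the target metric.

\subsection{Preparations}
Let $(M,\nu_0)$ be the double of a compact orientable hyperbolic $3$-manifold with non-empty totally geodesic boundary, and let $(S,g)$ be a boundary component. On a collar $S\times(-2\delta,2\delta)$ we have $\nu_0=dr^2+\cosh^2r\,g$.

Let $\kappa:\Sigma\to S$ be a connected double cover, with deck transformation $h$. The genus of $\Sigma$ is at least $3$, so there is a Riemann surface of that genus with no non-trivial automorphism. By \cite{JS} it has a harmonic diffeomorphism onto $(\Sigma,\kappa^*g)$. We transport its complex structure, and a conformal metric $\mu$, to $\Sigma$. Then $\kappa$ is harmonic. The involution $h$ preserves orientation, so it is not conformal. Hence there is a disk $D\subset S$, with lifts $D_1$ and $D_2$, such that the metrics $\mu_i=\kappa_*(\mu|_{D_i})$ are nowhere proportional. The $(2,0)$-part of $g$ with respect to each $\mu_i$ is a Hopf differential, and so is holomorphic.

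\begin{lem}\label{graph}
Let $\nu=dr^2+g_r$ be a metric on the product of a surface and an interval, and let $\mu'$ be a metric on the surface. The graph map $x\mapsto(x,\phi(x))$ is harmonic for $\mu'$ if
\begin{enumerate}[label=(\roman*)]
\item the $(2,0)$-part of the induced metric $g_\phi+d\phi\otimes d\phi$ with respect to $\mu'$ is holomorphic, and
\item $\tr_{\mu'}(\partial_rg_r)|_{r=\phi}=2\Delta_{\mu'}\phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the graph map $f$. The identity $\partial_{\bar z}\langle f_z,f_z\rangle=2\langle\nabla_{\bar z}f_z,f_z\rangle$ and (i) show that $\tau(f)$ is normal to the graph. Moreover
$$\langle\tau(f),\partial_r\rangle=\Delta_{\mu'}\phi-\tfrac12\tr_{\mu'}(\partial_rg_r)|_{r=\phi},$$
which vanishes by (ii). Since $\partial_r$ is transverse to the graph, $\tau(f)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Take a small non-zero function $\psi\in C_c^\infty(D)$, and put
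$$\phi=\psi^2,\qquad T=-\frac{\sinh^2\phi}{\phi}\,g-4\,d\psi\otimes d\psi.$$
The tensor $T$ is smooth, and $\phi T=-\sinh^2\phi\,g-d\phi\otimes d\phi$. We seek functions $a,b$ on $D$ for which $K=a\mu_1+b\mu_2+T$ satisfies
\begin{equation}\label{system}
\tr_{\mu_1}K=0,\qquad\tr_{\mu_2}\big(K+\sinh(2\phi)\,g\big)=2\Delta_{\mu_2}\phi.
\end{equation}
This is a pointwise linear system for $(a,b)$. If $\lambda_1\neq\lambda_2$ are the eigenvalues of $\mu_2$ relative to $\mu_1$, its determinant is
$$4-(\lambda_1+\lambda_2)\Big(\frac1{\lambda_1}+\frac1{\lambda_2}\Big)=-\frac{(\lambda_1-\lambda_2)^2}{\lambda_1\lambda_2}\neq0.$$
So there is a unique solution. It is smooth, is supported in the support of $\psi$, and tends to zero in $C^\infty$ when $\psi$ is scaled to zero.

Choose $\chi\in C_c^\infty(-2\delta,2\delta)$ equal to $1$ on $[-\delta,\delta]$. On $D\times(-2\delta,2\delta)$ define
$$\nu=dr^2+g_r,\qquad g_r=\cosh^2r\,g+\chi(r)\big(rK-\phi a\mu_1\big),$$
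and let $\nu=\nu_0$ elsewhere. After scaling $\psi$ down, $\phi<\delta$ and $\nu$ is a Riemannian metric in the prescribed neighbourhood of $\nu_0$. Define a smooth immersion $f:\Sigma\to M$ by
$$f(p)=\big(\kappa(p),\phi(\kappa(p))\big)\quad\text{for }p\in D_2,\qquad f(p)=(\kappa(p),0)\quad\text{for }p\notin D_2.$$

Over $D$, the metrics induced on the two sheets are
$$g_0=g-\phi a\mu_1,\qquad g_\phi+d\phi\otimes d\phi=g+\phi b\mu_2.$$
Their $(2,0)$-parts with respect to $\mu_1$ and $\mu_2$, respectively, are those of $g$. So condition (i) of Lemma \ref{graph} holds on both sheets. For $|r|<\delta$ we have $\partial_rg_r=\sinh(2r)\,g+K$, so condition (ii) on the two sheets is exactly \eqref{system}. Away from the support of $\psi$, neither the map nor the metric has been changed. Thus $f$ is harmonic. Moreover $f(h(p))=f(p)$ precisely when $\psi(\kappa(p))=0$, where $\psi$ is extended by zero. This proves part (i) of the theorem.

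Now let $f=f_0\circ\pi$ be a continuous factorization through a Hausdorff surface. Since $f$ is locally injective, so is $\pi$, and $\pi$ is open by invariance of domain. Note that $\pi(p)=\pi(p')$ implies $\kappa(p)=\kappa(p')$. It therefore suffices to show that the closed set
$$A=\{p\in\Sigma:\pi(h(p))=\pi(p)\}$$
is empty. Let $p\in A$, and let $U$ be an open neighbourhood of $p$ on which $\kappa$ is injective. For $x\in U$ close to $p$, we have $\pi(h(x))=\pi(x')$ for some $x'\in U$, because $\pi(U)$ is open. Then $\kappa(x')=\kappa(x)$, so $x'=x$ and $x\in A$. Hence $A$ is open. It is not all of $\Sigma$, since $f\circ h\neq f$ somewhere. So $A$ is empty. \qed

\begin{remark}
This immersion is somewhere injective, yet it is two-to-one on a non-empty open set. The remark in the introduction of \cite{Sa2}, that a somewhere injective harmonic map with isolated singularities is injective on an open dense set, therefore needs an additional hypothesis.
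\end{remark}

\subsection{An analytic example}
The same double cover shows that Theorem \ref{main} does not reduce to the conformal and totally geodesic cases.

\begin{ex}\label{analyticex}
Let $J$ be the complex structure of $\Sigma$, let $J'=h^*J$, and let $dA$ be the area form of $\kappa^*g$. These are analytic, since $\kappa$ is. The commutator $[J,J']$ is not identically zero, and it anti-commutes with both $J$ and $J'$. Hence $Q=dA(\,\cdot\,,[J,J']\,\cdot\,)$ is a symmetric form, trace-free for $\mu$, with $h^*Q=-Q$. Multiply $Q$ by a non-zero analytic function that is odd under $h$. The product descends to a non-zero analytic tensor $K$ on $S$.

Give a thin collar of $S$ the analytic metric $dr^2+\cosh^2r\,g+rK$. By Lemma \ref{graph}, the map $f=(\kappa,0)$ is harmonic. It has the non-conformal symmetry $h$, and its second fundamental form is $-\tfrac12\kappa^*K\otimes\partial_r$, which is not identically zero.
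\end{ex}

\end{document}
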